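\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\BC}{{\mathbb C}}\newcommand{\BD}{{\mathbb D}}\newcommand{\BT}{{\mathbb T}}
\newcommand{\sB}{{\mathcal B}}\newcommand{\sE}{{\mathcal E}}\newcommand{\sF}{{\mathcal F}}
\newcommand{\sG}{{\mathcal G}}\newcommand{\sR}{{\mathcal R}}\newcommand{\sV}{{\mathcal V}}
\newcommand{\sW}{{\mathcal W}}\newcommand{\sX}{{\mathcal X}}
\newcommand{\eS}{{\mathbf S}}\newcommand{\one}{{\mathbf 1}}
\newcommand{\cE}{{\mathscr E}}\newcommand{\cM}{{\mathscr M}}
\newcommand{\Ga}{\Gamma}\newcommand{\De}{\Delta}\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}\newcommand{\om}{\omega}\newcommand{\Om}{\Omega}
\newcommand{\ov}[1]{{\overline{#1}}}
\newcommand{\inn}[2]{\langle #1,#2\rangle}
\newcommand{\tu}[1]{\textup{#1}}
\newcommand{\ands}{\quad\mbox{and}\quad}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\kr}{Ker}
\DeclareMathOperator{\spn}{span}
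\DeclareMathOperator{\tr}{trace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Uniqueness on the bidisk is not generic]
{Nevanlinna--Pick interpolation on the bidisk: uniqueness is not generic}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass{47A57, 32A70, 30E05}
\keywords{Nevanlinna--Pick interpolation, bidisk, unique solution, Redheffer representation}

\begin{abstract}
Agler and McCarthy suggested that an extremal Nevanlinna--Pick problem on the bidisk has a unique
solution whenever its data are generic. This is true for at most three nodes. We show that it fails
for every larger number: there is an open set of extremal data with infinitely many solutions.
For an even number of nodes this set can be taken to consist of minimal problems, and on it one
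linear fractional formula with a free scalar parameter describes all solutions.
\end{abstract}

\maketitle

\section*{Introduction}

This paper settles a question of J.~Agler and J.E.~McCarthy about bounded interpolation on the
bidisk $\BD^2$. On the disc, an extremal Nevanlinna--Pick problem has exactly one solution. On the
bidisk there are exceptions. In \cite[Section 8]{AM09} Agler and McCarthy suggest that the
exceptions may disappear when the data are generic, and they ask how this can be made precise.
We show that, from four nodes on, the exceptions fill an open set.

Let $\eS$ be the set of analytic functions on $\BD^2$ that are bounded by one, and let $\La_N$ be the
set of $N$-tuples $\la=(\la_1,\ldots,\la_N)$ of distinct points $\la_j=(\la_{j,1},\la_{j,2})$ of
$\BD^2$, the {\em nodes}. A {\em data set} is a pair $(\la,w)\in\La_N\times\BC^N$, and a
{\em solution} is a function $f\in\eS$ with
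\begin{equation}\label{intercon}
f(\la_j)=w_j\qquad(j=1,\ldots,N).
\end{equation}
Let $\|w\|_\la$ be the least supremum norm of an analytic function satisfying (\ref{intercon}).
This is a norm in $w$. It is continuous in $(\la,w)$, as one sees by taking normal limits and by
correcting interpolants with small polynomials. If $\|w\|_\la<1$ there are many solutions, and if
$\|w\|_\la>1$ there are none. The data set is {\em extremal} if $\|w\|_\la=1$, and {\em minimal} if,
in addition, no proper subset of the nodes gives an extremal data set.

We write $\cE_N$ for the set of extremal data sets, and $\cM_N$ for the subset of those with more
than one solution. Radial projection in $w$ is a homeomorphism from $\cE_N$ onto the product of
$\La_N$ and the unit sphere of $\BC^N$. This gives $\cE_N$ its open sets and its null sets.

The standard member of $\cM_2$ prescribes the values $0$ and $\frac12$ at $(0,0)$ and
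$(\frac12,\frac12)$. Both coordinate functions are solutions, but only because the two nodes lie on
the graph of an automorphism of $\BD$. For three nodes, non-degenerate extremal problems have a unique
solution \cite{AM00}. For any number of nodes, the solutions of a minimal problem agree on a
distinguished variety \cite{AM05}; see also \cite{AMS06}. Scheinker \cite{S11,S14} constructed
extremal problems whose solutions agree exactly on a prescribed variety. In his constructions the nodes
are placed on that variety and the values are taken from a fixed inner function, so they do not tell
what happens when the data are perturbed. Our first result is the following.

\begin{theorem}\label{mainth1}
The set $\cM_N$ has non-empty interior in $\cE_N$ if and only if $N\geq4$.
\end{theorem}

Thus for $N\geq4$ the uniquely solvable data sets are neither dense nor of full measure in $\cE_N$.
They do contain an open set (Lemma \ref{lem:graph}), so neither behavior is generic. The case
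$N\leq3$ is essentially contained in \cite{AM00}, and we prove it only for completeness. In three or
more variables non-uniqueness already occurs with three nodes: Kosi\'nski and McCarthy \cite{KM26}
show that a strictly three-dimensional non-degenerate extremal three point problem never has a unique
solution. That phenomenon has no counterpart for three nodes in the bidisk.

Here is an interior point of $\cM_4$. Take $0<r<1$, choose $\alpha$ and $\beta$ with
$\alpha^2=re^{-\pi i/4}$ and $\beta^2=-re^{\pi i/4}$, and ask for
\begin{equation}\label{fourpoints}
f(\alpha,\alpha)=f(-\alpha,-\alpha)=r\ands f(\beta,-\beta)=f(-\beta,\beta)=-r.
\end{equation}
Near this data set, and near analogous ones with more nodes, we can describe all solutions.

\begin{theorem}\label{mainth2}
Let $N\geq4$ be even. There is a non-empty open subset $\Om_N$ of $\cE_N$ such that each data set in
$\Om_N$ is minimal and has the following property. There is a $2\times2$ rational inner function
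$\Phi$ on $\BD^2$, with $\Phi_{1,1}(0)=0$ and with neither $\Phi_{1,2}$ nor $\Phi_{2,1}$ identically
zero, such that
\begin{equation}\label{scalarRED}
V\mapsto f=\Phi_{2,2}+\frac{\Phi_{2,1}V\Phi_{1,2}}{1-\Phi_{1,1}V}
\end{equation}
is a bijection from $\eS$ onto the set of solutions. Locally on $\Om_N$ one can choose $\Phi$ so that
$\Phi(z)$ is jointly continuous in $z\in\BD^2$ and the data.
\end{theorem}

So these extremal problems behave like the {\em non}-extremal problems on the disc, for which
(\ref{scalarRED}) is Nevanlinna's formula. The description of all solutions on the bidisk due to Ball
and Trent \cite{BT98} needs, in general, a family of such formulas with matrix-valued parameters.
For odd $N$ the interior points of $\cM_N$ that we construct are not minimal, and we do not decide
whether minimal ones exist.

The method comes from ter Horst's work on uniqueness in relaxed commutant lifting \cite{tH09}. There the
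solutions are written in Redheffer form, this form is shown to be constant only if one of its two
off-diagonal coefficients vanishes, and the co-isometry property of the coefficients turns the vanishing
into a property of the central solution. Applied to the formulas of Ball and Trent, this argument
shows that the non-vanishing of one determinant forces non-uniqueness. Such a condition survives a
perturbation of the data, provided that it holds for every formula in the family. The main work is to
find extremal data for which it does.

Three sections follow. Section \ref{sec:Redheffer} sets up the Redheffer representation and derives
the determinant condition. Section \ref{sec:open} contains the perturbation argument and the examples,
and proves Theorem \ref{mainth2} and the case $N\geq4$ of Theorem \ref{mainth1}. In Section
\ref{sec:special} we treat $N\leq3$, and show that uniqueness also fails to be generic in three other
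settings.

A few conventions are used throughout. Calligraphic letters stand for Hilbert spaces, and inner products
are linear in the first variable. The orthogonal projection onto a subspace $\sF$ is $\Pi_\sF$. The
analytic functions on $\BD^2$ whose values are contractions from $\sV$ to $\sW$ form the class
$\eS(\sV,\sW)$. A rational function in this class is {\em inner} if it is unitary almost everywhere on
the torus $\BT^2$. We identify a function on the nodes with its column of values in $\BC^N$. In
particular, $\one$ is the column of ones, and multiplication by $z_k$ is the diagonal matrix $T_k$ with
entries $\la_{1,k},\ldots,\la_{N,k}$. The index $k$ always runs over $1,2$.

\section{Agler pairs and their Redheffer coefficients}\label{sec:Redheffer}

Let $\sX=\sX_1\oplus\sX_2$ and $Z(z)=z_1I_{\sX_1}\oplus z_2I_{\sX_2}$, and let $U$ be a unitary
operator from $\sX\oplus\sV$ onto $\sX\oplus\sW$. Since $\|Z(z)\|<1$ on $\BD^2$, for each
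$z\in\BD^2$ and $v\in\sV$ there is exactly one pair $x\in\sX$, $y\in\sW$ with
\begin{equation}\label{system}
U(Z(z)x\oplus v)=x\oplus y.
\end{equation}
The map $v\mapsto y$ is the value at $z$ of the {\em transfer function} of $U$. The identity
$\|v\|^2-\|y\|^2=\|x\|^2-\|Z(z)x\|^2$ shows that this function is in $\eS(\sV,\sW)$, and that it is
rational and inner when all the spaces are finite dimensional. If $\sV=\BC$ and $v=1$, we call
$x=x_1(z)\oplus x_2(z)$ the {\em state function}. It is analytic on $\BD^2$.

Agler's theorem \cite{A90} states that every $f\in\eS$ is the transfer function of such a unitary
operator, with $\sV=\sW=\BC$. Taking inner products in (\ref{system}) gives
\begin{equation}\label{decomp}
1-f(z)\ov{f(\zeta)}=\sum_k(1-z_k\bar\zeta_k)\inn{x_k(z)}{x_k(\zeta)}\qquad(z,\zeta\in\BD^2).
\end{equation}
An {\em Agler pair} for a data set $(\la,w)$ is a pair $(\Ga_1,\Ga_2)$ of positive semidefinite
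$N\times N$ matrices with
\begin{equation}\label{pair}
\one\one^*-ww^*=\sum_k(\Ga_k-T_k\Ga_kT_k^*).
\end{equation}
If $f$ is a solution, then by (\ref{decomp}) the Gram matrices
$[\inn{x_k(\la_i)}{x_k(\la_j)}]$ form an Agler pair. The diagonal of (\ref{pair}) gives
$(\Ga_k)_{j,j}\leq(1-|\la_{j,k}|^2)^{-1}$. Hence Agler pairs are bounded, locally uniformly in the data.

Now fix an Agler pair. Choose spaces $\sX_k$ of dimension $\rank\Ga_k$ and vectors
$\xi_{j,k}\in\sX_k$ with $\inn{\xi_{i,k}}{\xi_{j,k}}=(\Ga_k)_{i,j}$, and put
$\xi_j=\xi_{j,1}\oplus\xi_{j,2}$. These choices are unique up to unitary equivalence. By (\ref{pair}),
\begin{equation*}
\om(Z(\la_j)\xi_j\oplus1)=\xi_j\oplus w_j\qquad(j=1,\ldots,N)
\end{equation*}
defines an isometry $\om$ from a subspace $\sF$ of $\sX\oplus\BC$ onto a subspace $\sF_*$ of
$\sX\oplus\BC$. The orthogonal complements $\sG$ of $\sF$ and $\sG_*$ of $\sF_*$ have the same
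dimension, so $\om$ extends to a unitary operator on $\sX\oplus\BC$. Its transfer function is a
solution, and its state function takes the value $\xi_j$ at $\la_j$. Thus {\em every Agler pair
comes from the state function of a solution}. In particular, a solution exists if and only if an Agler
pair does; see \cite{BT98,AM99}.

The {\em Redheffer coefficients} of the pair are the entries of the transfer function
\begin{equation*}
\Phi=\begin{bmatrix}\Phi_{1,1}&\Phi_{1,2}\\\Phi_{2,1}&\Phi_{2,2}\end{bmatrix}
\in\eS(\sG_*\oplus\BC,\sG\oplus\BC)
\end{equation*}
of the unitary operator
\begin{equation*}
\begin{bmatrix}\om\Pi_\sF&\Pi_{\sG_*}^*\\\Pi_\sG&0\end{bmatrix}:
\begin{bmatrix}\sX\oplus\BC\\\sG_*\end{bmatrix}\to\begin{bmatrix}\sX\oplus\BC\\\sG\end{bmatrix},
\end{equation*}
where $\Pi_{\sG_*}^*$ is the inclusion map. In other words, $\Phi(z)(g_*\oplus v)=g\oplus y$ if and
only if there is an $x\in\sX$ with
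\begin{equation}\label{Phirel}
x\oplus y=\om\Pi_\sF(Z(z)x\oplus v)+g_*\ands g=\Pi_\sG(Z(z)x\oplus v).
\end{equation}
The function $\Phi$ is rational and inner. From (\ref{Phirel}) we read off that $\Phi_{1,1}(0)=0$,
so $\|\Phi_{1,1}(z)\|<1$ on $\BD^2$ by the Schwarz lemma. The next theorem is due to Ball and Trent
\cite{BT98}. We include the short proof.

\begin{theorem}\label{th:Redheffer}
For every Agler pair and every $V\in\eS(\sG,\sG_*)$ the function
\begin{equation}\label{RED}
f=\Phi_{2,2}+\Phi_{2,1}V(I-\Phi_{1,1}V)^{-1}\Phi_{1,2}
\end{equation}
is a solution. Every solution is of this form for some Agler pair and some $V$.
\end{theorem}

\begin{proof}[\bf Proof]
Put $g=(I-\Phi_{1,1}V)^{-1}\Phi_{1,2}$. Then $\Phi(Vg\oplus1)=g\oplus f$, and so
$|f|^2\leq1+\|Vg\|^2-\|g\|^2\leq1$. Taking $z=\la_j$, $x=\xi_j$, $g_*=0$ and $v=1$ in
(\ref{Phirel}) gives $\Phi_{1,2}(\la_j)=0$ and $\Phi_{2,2}(\la_j)=w_j$. Hence $f$ is a solution.

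Conversely, let a solution $f$ be the transfer function of a unitary operator $U$ on
$\tilde\sX\oplus\BC$, with state function $\tilde x$. Take the Agler pair given by
$\xi_j=\tilde x(\la_j)$, so that $\sX_k\subset\tilde\sX_k$, and put $\sX'=\tilde\sX\ominus\sX$.
Since $U$ extends $\om$, it maps $\sX'\oplus\sG$ onto $\sX'\oplus\sG_*$. Let $V$ be the transfer
function of this restriction. Fix $z$, write $\tilde x(z)=x\oplus x'$ with $x\in\sX$ and $x'\in\sX'$,
and put $g=\Pi_\sG(Z(z)x\oplus1)$. Then (\ref{system}) splits into
$U(Z(z)x'\oplus g)=x'\oplus g_*$, for some $g_*\in\sG_*$, and (\ref{Phirel}) with $v=1$ and
$y=f(z)$. Thus $g_*=V(z)g$ and $\Phi(z)(g_*\oplus1)=g\oplus f(z)$. Eliminating $g$ gives (\ref{RED}).
\end{proof}

If $H\in\eS(\sG,\sG_*)$ has norm at most $\frac12$, then $V=H(I+\Phi_{1,1}H)^{-1}$ is in
$\eS(\sG,\sG_*)$ and $V(I-\Phi_{1,1}V)^{-1}=H$. Therefore
\begin{equation}\label{linear}
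\Phi_{2,2}+\Phi_{2,1}H\Phi_{1,2}\quad\mbox{is a solution whenever }\|H\|_\infty\leq\tfrac12.
\end{equation}
The following proposition adapts the uniqueness argument of \cite{tH09} to a single Agler pair.

\begin{proposition}\label{pr:dichotomy}
For an Agler pair the following are equivalent:
\begin{itemize}
\item[\tu{(i)}] the function \tu{(\ref{RED})} does not depend on $V$;
\item[\tu{(ii)}] $\Phi_{1,2}$ is identically zero;
\item[\tu{(iii)}] $\Phi_{2,1}$ is identically zero;
\item[\tu{(iv)}] the central solution $\Phi_{2,2}$ is inner.
\end{itemize}
\end{proposition}

\begin{proof}[\bf Proof]
Since $\Phi$ is unitary almost everywhere on $\BT^2$, there we have
\begin{equation*}
\|\Phi_{1,2}\|^2=1-|\Phi_{2,2}|^2=\|\Phi_{2,1}\|^2.
\end{equation*}
So (ii), (iii) and (iv) are equivalent, and they clearly imply (i). If they fail, then by analyticity
there is a $z\in\BD^2$ at which both $\Phi_{1,2}$ and $\Phi_{2,1}$ are non-zero. A suitable constant
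$H$ of rank one then gives $\Phi_{2,1}(z)H\Phi_{1,2}(z)\neq0$, and (i) fails by (\ref{linear}).
\end{proof}

We call an Agler pair {\em regular} if
\begin{equation}\label{regular}
\det(T_1\Ga_1T_1^*+\Ga_2)\neq0.
\end{equation}

\begin{corollary}\label{cor:regular}
For a regular Agler pair neither $\Phi_{1,2}$ nor $\Phi_{2,1}$ is identically zero, and
\begin{equation*}
\dim\sF=N,\qquad\dim\sG=\rank\Ga_1+\rank\Ga_2+1-N.
\end{equation*}
In particular, a data set with a regular Agler pair has infinitely many solutions.
\end{corollary}

\begin{proof}[\bf Proof]
Condition (\ref{regular}) says that the $N$ vectors $\la_{j,1}\xi_{j,1}\oplus\xi_{j,2}$ are linearly
independent. If $\sum c_j(Z(\la_j)\xi_j\oplus1)=0$, then applying $\om$ gives $\sum c_j\xi_j=0$.
Hence $\sum c_j(\la_{j,1}\xi_{j,1}\oplus\xi_{j,2})=0$, and $c=0$. This proves the dimension formulas.

Suppose that $\Phi_{1,2}$ is identically zero, and let $z\in\BD^2$. By (\ref{Phirel}) with $g_*=0$
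and $v=1$ there are a vector $x$ and numbers $c_j$ with
\begin{equation*}
Z(z)x\oplus1=\sum c_j(Z(\la_j)\xi_j\oplus1)\ands x=\sum c_j\xi_j.
\end{equation*}
Thus the vectors $(Z(\la_j)-Z(z))\xi_j$ are linearly dependent. Dependence is expressed by the
vanishing of polynomials in $z$, so it holds for all $z\in\BC^2$. Take $z_1=0$, divide the second
components by $-z_2$, and let $z_2\to\infty$. It follows that the vectors
$\la_{j,1}\xi_{j,1}\oplus\xi_{j,2}$ are dependent, a contradiction. The remaining claims follow from
Proposition \ref{pr:dichotomy} and the convexity of the set of solutions.
\end{proof}

We also need the objects dual to Agler pairs, which are a variant of the active kernels of
\cite[Section 4]{AM05}. A positive semidefinite matrix $K$ of trace one is {\em active} for
$(\la,w)$ if
\begin{equation*}
A_k:=K-T_k^*KT_k\geq0\quad(k=1,2)\ands \one^*K\one=w^*Kw.
\end{equation*}
We then write $\inn{h}{g}_K=g^*Kh$.

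\begin{lemma}\label{lem:active}
Let $(\la,w)$ be extremal. Then an active matrix exists, and $A_k\Ga_k=0$ for every active matrix and
every Agler pair. Equivalently,
\begin{equation}\label{isometric}
\inn{T_kh}{T_kg}_K=\inn{h}{g}_K\qquad(h\in\BC^N,\ g\in\Ga_k\BC^N).
\end{equation}
The data set is minimal if and only if every active matrix is invertible.
\end{lemma}

\begin{proof}[\bf Proof]
As $\Ga_1$ and $\Ga_2$ run over all positive semidefinite matrices, the right hand sides of
(\ref{pair}) form a convex cone. It contains every $X\geq0$: take $\Ga_1=\sum_mT_1^mXT_1^{*m}$ and
$\Ga_2=0$. The matrix $\one\one^*-ww^*$ lies in the cone but not in its interior, for otherwise
$(\la,(1+\epsilon)w)$ would have a solution for some $\epsilon>0$. A supporting functional at this
point has the form $X\mapsto\tr(KX)$, and after normalization $K$ is active. For any active $K$,
(\ref{pair}) gives $\tr(A_1\Ga_1)+\tr(A_2\Ga_2)=0$, whence $A_k\Ga_k=0$.

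If a proper subset of the nodes is extremal, an active matrix for it, bordered by zeros, is a singular
active matrix for $(\la,w)$. Conversely, let $K$ be active. Its kernel is invariant under $T_1$ and
$T_2$, so it is spanned by coordinate vectors. Hence $K$ is an invertible matrix on a subset of the
nodes, bordered by zeros, and $w^*Kw=\one^*K\one>0$. Pairing (\ref{pair}) with $K$ shows that on this
subset $(1+\epsilon)w$ has no Agler pair for any $\epsilon>0$. So the subset is extremal, and it is
proper if $K$ is singular.
\end{proof}

\section{Open sets of problems with many solutions}\label{sec:open}

Let $d_1+d_2=N$. We say that an extremal data set is of {\em type $(d_1,d_2)$} if
\begin{itemize}
\item[(a)] every Agler pair is regular and has $\rank\Ga_k\geq d_k$;
\item[(b)] every active matrix is invertible and has $\rank A_k\geq N-d_k$.
\end{itemize}
These conditions are modeled on strict complementarity in semidefinite programming; compare
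\cite{AHO97}.

\begin{theorem}\label{th:open}
The data sets of type $(d_1,d_2)$ form an open subset of $\cE_N$. Each of them is minimal and has
exactly one Agler pair. The Redheffer coefficients of this pair are scalar-valued and have all the
properties listed in Theorem \ref{mainth2}.
\end{theorem}

\begin{proof}[\bf Proof]
Take a convergent sequence in $\cE_N$ whose terms are not of type $(d_1,d_2)$. Each term has an Agler
pair that violates (a) or an active matrix that violates (b). These are bounded, so along a subsequence
they converge to an Agler pair or an active matrix for the limiting data set. Vanishing of a determinant
and upper bounds on ranks persist in the limit. So the limit is not of type $(d_1,d_2)$, which proves
openness.

Let $(\la,w)$ be of type $(d_1,d_2)$. It is minimal by Lemma \ref{lem:active}. Fix an active matrix.
Since $A_k\Ga_k=0$, conditions (a) and (b) force $\Ga_k\BC^N=\kr A_k$ and $\rank\Ga_k=d_k$ for every
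Agler pair. Suppose there are two Agler pairs. The real line through them consists of Hermitian
solutions of (\ref{pair}) with ranges in $\kr A_1$ and $\kr A_2$. The Agler pairs form a compact subset
of this line. This subset is also open in the line, because each $\Ga_k$ is positive definite on
$\kr A_k$. That is impossible, so the Agler pair is unique.

By Corollary \ref{cor:regular} we have $\dim\sG=\dim\sG_*=1$, and $\Phi_{1,2}\Phi_{2,1}$ is not
identically zero. Hence (\ref{RED}) takes the form (\ref{scalarRED}) and is one-to-one. By Theorem
\ref{th:Redheffer} it produces all solutions.

The Agler pair is unique and locally bounded, so it depends continuously on the data. Its ranks are
constant, so locally we can choose $\xi_j\in\BC^{d_1}\oplus\BC^{d_2}$ continuously. The $N$ vectors
that span $\sF$ are independent. Therefore $\om\Pi_\sF$, as well as unit vectors in $\sG$ and $\sG_*$,
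can be chosen continuously, and the same follows for $\Phi$.
\end{proof}

It remains to show that some type occurs.

\begin{example}\label{ex:main}
Fix an integer $n\geq1$ and a number $0<r<1$. Put $N=2n+2$, $\eta=e^{\pi i/4}$ and
\begin{equation*}
f_0(z)=\frac{z_1^{2n}+2iz_1^nz_2+z_2^2}{2\sqrt2}.
\end{equation*}
On $\BT^2$ we have $|f_0|^2=1-\frac18|z_1^{2n}-z_2^2|^2$, so $f_0\in\eS$. Let $\De$ be the union of the
two discs $\De_\pm=\{(t,\pm t^n)\mid t\in\BD\}$. For a function $h$ on $\De$ write
$h_\pm(t)=h(t,\pm t^n)$. Then $(f_0)_\pm(t)=\eta^{\pm1}t^{2n}$. The nodes are the $N$ points
\begin{equation*}
(t,\pm t^n)\quad\mbox{with}\quad t^{n+1}=\rho_\pm:=\pm r\eta^{\mp1},
\end{equation*}
and the values are $w_j=f_0(\la_j)$. Note that
\begin{equation}\label{etarho}
\eta^{\pm1}\rho_\pm=\pm r.
\end{equation}
For $n=1$ this is the data set (\ref{fourpoints}).
\end{example}

We keep this notation through the proof of Proposition \ref{pr:type}. Let $\mu$ be the probability
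measure on the two circles $\{(t,\pm t^n)\mid t\in\BT\}$ given on each of them by
\begin{equation*}
d\mu=\frac{1-r^2}{2\,|t^{n+1}-\rho_\pm|^2}\,\frac{|dt|}{2\pi}.
\end{equation*}
Call a function $h$ on $\De$ {\em admissible} if $h_+$ and $h_-$ are bounded and analytic and have the
same Taylor coefficients of order less than $n$. Restrictions of functions in $\eS$ and of polynomials
are admissible, and so are products of admissible functions.

\begin{lemma}\label{lem:mean}
For every admissible $h$,
\begin{equation}\label{mean}
\int h\ov{f_0}\,d\mu=\frac1N\sum_{j=1}^N\frac{h(\la_j)}{w_j}.
\end{equation}
The data set of Example \ref{ex:main} is extremal, and every solution equals $f_0$ on $\De$.
\end{lemma}

\begin{proof}[\bf Proof]
Let $\gamma$ be the common coefficient of $t^{n-1}$ in $h_+$ and $h_-$. By the residue theorem, the
part of the integral over the circle with sign $\pm$ equals
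\begin{equation*}
\frac{1-r^2}{2\eta^{\pm1}}\,\frac1{2\pi i}\oint
\frac{h_\pm(t)\,dt}{t^n(t^{n+1}-\rho_\pm)(1-\bar\rho_\pm t^{n+1})}
=\frac1N\sum_{t^{n+1}=\rho_\pm}\frac{h_\pm(t)}{\eta^{\pm1}t^{2n}}
-\frac{(1-r^2)\gamma}{2\eta^{\pm1}\rho_\pm}.
\end{equation*}
By (\ref{etarho}) the last terms cancel when the two parts are added. This proves (\ref{mean}).

If a bounded analytic $f$ satisfies (\ref{intercon}), then $\int f\ov{f_0}\,d\mu=1$. Since $|f_0|=1$
on the two circles, we get $\|f\|_\infty\geq1$. If $f\in\eS$, we get $f_\pm=(f_0)_\pm$ almost
everywhere on $\BT$, and hence on $\BD$.
\end{proof}

\begin{proposition}\label{pr:type}
The data set of Example \ref{ex:main} is of type $(2n,2)$.
\end{proposition}

\begin{proof}[\bf Proof]
Put $u=(z_1^n+iz_2)/\sqrt2$ and $v=(z_1^n-iz_2)/\sqrt2$, so that $u_\pm=\eta^{\pm1}t^n$ and
$v_\pm=\eta^{\mp1}t^n$. The proof has three parts.
\smallskip

\noindent{\bf Part 1.} We determine the Agler pairs. Each of them comes from the state function of a
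solution $f$, and $f=f_0$ on $\De$. Expand
\begin{equation*}
x_k(t,\pm t^n)=\sum_{l\geq0}x_{k,l}^\pm t^l,\quad\mbox{and put}\quad
P_k^{\sigma\sigma'}(y)=\sum_{l\geq0}\inn{x_{k,l}^\sigma}{x_{k,l}^{\sigma'}}y^l
\quad(\sigma,\sigma'\in\{+,-\}).
\end{equation*}
For $l<n$ the vector $x_{k,l}^\pm$ does not depend on the sign. Apply (\ref{decomp}) with
$z=(t,\sigma t^n)$ and $\zeta=(s,\sigma's^n)$, and keep only the terms of the power series that are
powers of $y=t\bar s$. For equal signs, after division by $1-y$, and for opposite signs we obtain
\begin{align}
1+y+\cdots+y^{2n-1}&=P_1^{\sigma\sigma}(y)+(1+y+\cdots+y^{n-1})P_2^{\sigma\sigma}(y),\label{same}\\
1-iy^{2n}&=(1-y)P_1^{+-}(y)+(1+y^n)P_2^{+-}(y).\label{cross}
\end{align}
All coefficients in (\ref{same}) are nonnegative. Hence on each disc $x_1$ is a polynomial in $t$ of
degree less than $2n$, and $x_2$ is one of degree at most $n$. Write
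\begin{equation*}
a_\pm=x_{2,n}^\pm,\quad b_\pm=x_{1,n}^\pm,\quad a_0=x_{2,0}^\pm,\quad
p_0=\|a_0\|^2,\quad p=\sum_{l<n}\|x_{2,l}^\pm\|^2.
\end{equation*}
The coefficient of $y^n$ in (\ref{same}) gives
\begin{equation}\label{norms}
\|a_\pm\|^2+\|b_\pm\|^2=1-(p-p_0).
\end{equation}
Setting $y=1$ in (\ref{cross}) gives $P_2^{+-}(1)=(1-i)/2$. Adding the coefficients of order at most
$n$ in (\ref{cross}) gives $1=\inn{b_+}{b_-}+P_2^{+-}(1)+p_0$. Thus
\begin{equation*}
\inn{a_+}{a_-}=\frac{1-i}2-p\ands\inn{b_+}{b_-}=\frac{1+i}2-p_0.
\end{equation*}
Both numbers have modulus at least $\frac12$. With (\ref{norms}) and the Cauchy--Schwarz inequality,
\begin{equation*}
1\leq|\inn{a_+}{a_-}|+|\inn{b_+}{b_-}|\leq\|a_+\|\|a_-\|+\|b_+\|\|b_-\|\leq1-(p-p_0)\leq1.
\end{equation*}
So equality holds throughout. It follows that $p=p_0=\frac12$, that $x_{2,l}^\pm=0$ for $0<l<n$, and
that
\begin{equation*}
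\|a_+\|^2=\|a_-\|^2=\tfrac12,\qquad\inn{a_+}{a_-}=-\tfrac i2.
\end{equation*}
The full identity (\ref{decomp}) on $\De_+\times\De_-$ is polynomial in $t$ and $\bar s$. At
$s=t\in\BT$ it reads $1-i=2\inn{a_0+a_+t^n}{a_0+a_-t^n}$, so $a_0$ is orthogonal to $a_+$ and $a_-$.
This determines the kernel of $x_2$ on $\De\times\De$, and then (\ref{decomp}) determines that of
$x_1$:
\begin{equation*}
\inn{x_2(z)}{x_2(\zeta)}=\frac{1+v(z)\ov{v(\zeta)}}2,\qquad
\inn{x_1(z)}{x_1(\zeta)}=\frac{1+u(z)\ov{u(\zeta)}}2\sum_{l=0}^{n-1}(z_1\bar\zeta_1)^l.
\end{equation*}
Hence there is only one Agler pair. The ranges of $\Ga_1$ and $\Ga_2$ consist of the restrictions to
the nodes of the polynomials in
\begin{equation*}
\sE_1=\spn\{z_1^l,\,z_1^lu\mid0\leq l<n\}\ands\sE_2=\spn\{1,v\},
\end{equation*}
respectively.
\smallskip

\noindent{\bf Part 2.} We prove (a). Let
\begin{equation*}
\sB=z_1\sE_1+\sE_2=\spn\{1,z_1,\ldots,z_1^n,\,z_2,\,z_1u,\ldots,z_1^nu\}.
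\end{equation*}
Restriction to $\De$ identifies $\sB$ with the $N$-dimensional space of pairs $(g_+,g_-)$ of
polynomials of degree at most $2n$ whose coefficients satisfy
\begin{equation}\label{Bcoef}
g_{+,l}=g_{-,l}\quad(l<n)\ands g_{+,l}=ig_{-,l}\quad(l>n).
\end{equation}
We regard $\sB$ as a subspace of $L^2(\mu)$. For a polynomial $g$ put
$g^\sharp(z)=\ov{g(1/\bar z_1,1/\bar z_2)}$. If $g\in\sB$, then
\begin{equation*}
(g^\sharp f_0)_\pm(t)=\sum_{l=0}^{2n}\eta^{\pm1}\ov{g_{\pm,l}}\,t^{2n-l}.
\end{equation*}
Since $\eta=i\eta^{-1}$, the second relation in (\ref{Bcoef}) shows that $g^\sharp f_0$ is admissible.
Apply (\ref{mean}) to $hg^\sharp f_0$. For every polynomial $h$ this yields
\begin{equation}\label{quadrature}
\int h\bar g\,d\mu=\frac1N\sum_{j=1}^Nh(\la_j)g^\sharp(\la_j)\qquad(g\in\sB).
\end{equation}
With $h=g$ we see that an element of $\sB$ that vanishes at the nodes is zero. So restriction to the
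nodes maps $\sB$ onto $\BC^N$, that is, $T_1\Ga_1\BC^N+\Ga_2\BC^N=\BC^N$. Hence the pair is regular,
and its ranks are $2n$ and $2$.
\smallskip

\noindent{\bf Part 3.} We prove (b). Let $K$ be active, and define $\kappa_j$ by
$\inn{h}{\one}_K=\sum\kappa_jh(\la_j)$. We claim that
\begin{equation}\label{Kform}
\inn{h}{g}_K=\sum_{j=1}^N\kappa_jh(\la_j)g^\sharp(\la_j)\qquad(h\in\BC^N,\ g\in\sB).
\end{equation}
No coordinate of a node is zero. So by (\ref{isometric}), if the formula holds for some $g\in\sE_k$,
then it holds for $z_kg$. Starting from $g=1$ we get it for $z_1,\ldots,z_1^n$ and $z_2$, then for
$u$, and then for $z_1u,\ldots,z_1^nu$. This proves the claim.

Next we use that $K$ is Hermitian. For an integer $l$ let $m_\pm(l)=\sum\kappa_j\la_{j,1}^l$, where
the sum is over the nodes on $\De_\pm$. Then $m_\pm(l+n+1)=\rho_\pm m_\pm(l)$. Comparing
$\inn{h}{g}_K$ with $\inn{g}{h}_K$ for $g=z_1^n\pm z_2$ and $h=z_1^{n-l}$ gives
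\begin{equation*}
m_\pm(-l)=\ov{m_\pm(l)}\qquad(0\leq l\leq n).
\end{equation*}
For $1\leq l\leq n$ it follows that $|m_\pm(l)|=r|m_\pm(n+1-l)|=r^2|m_\pm(l)|$, so $m_\pm(l)=0$.
These $n$ equations force $\kappa_j$ to take a single value $\kappa_\pm$ on $\De_\pm$, and this value
is real because $m_\pm(0)$ is. By (\ref{etarho}), at the nodes on $\De_\pm$ we have $z_1u=\pm r$ and
$(z_1u)^\sharp=\pm1/r$. Comparing $\inn{z_1u}{\one}_K$ with $\inn{\one}{z_1u}_K$ gives
$r(\kappa_+-\kappa_-)=(\kappa_+-\kappa_-)/r$. Thus all $\kappa_j$ are equal to one number $\kappa$.

Now (\ref{quadrature}) and (\ref{Kform}) show that $\inn{h}{g}_K=N\kappa\int h\bar g\,d\mu$ for all
polynomials $h$ and all $g\in\sB$. Since $K\geq0$ and $K\neq0$, we have $\kappa>0$, and $K$ is
invertible. By (\ref{quadrature}), the element of $\sB$ that agrees with a polynomial $h$ at the nodes
is the orthogonal projection of $h$ onto $\sB$. Since $|z_k|=1$ on the support of $\mu$, we obtain
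\begin{equation*}
g^*A_kg=N\kappa\,\mathrm{dist}_{L^2(\mu)}(z_kg,\sB)^2\qquad(g\in\sB).
\end{equation*}
So $g\in\kr A_k$ if and only if $z_kg$ agrees on $\De$ with an element of $\sB$. We read off when this
happens from (\ref{Bcoef}). For $k=1$ the conditions are $g_{+,n}=ig_{-,n}$ and $g_{\pm,2n}=0$, which
leave dimension $2n$. For $k=2$ they are $g_{\pm,l}=0$ for $l>n$ and $g_{+,l}=-ig_{-,l}$ for
$1\leq l\leq n$. Then $g_{\pm,l}=0$ for $0<l<n$ as well, which leaves dimension $2$. Hence
$\rank A_1=N-2n$ and $\rank A_2=N-2$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{mainth2}]
Let $\Om_N$ be the set of data sets of type $(N-2,2)$. It is non-empty by Proposition \ref{pr:type},
and Theorem \ref{th:open} gives the rest.
\end{proof}

To reach every $N\geq4$ we add nodes to a four point problem.

\begin{lemma}\label{lem:add}
Let $(\la',w')\in\Om_4$, with Redheffer coefficients $\Phi$. Let $\la_5,\ldots,\la_N$ be distinct
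points of $\BD^2$ at which $\Phi_{1,2}\Phi_{2,1}$ does not vanish, and put $w_j=\Phi_{2,2}(\la_j)$ for
$j\geq5$. Then the enlarged data set $(\la,w)$ is an interior point of $\cM_N$ in $\cE_N$.
\end{lemma}

\begin{proof}[\bf Proof]
The new nodes differ from the old ones, because $\Phi_{1,2}$ vanishes at the latter. The enlarged data
set has the solution $\Phi_{2,2}$ and contains an extremal one, so it is extremal.

Let $(\tilde\la,\tilde w)\in\cE_N$ be close to $(\la,w)$, and let $\theta\leq1$ be the norm of its
first four data. Then $\theta$ is close to $1$. After division of the values by $\theta$, the first
four data belong to $\Om_4$, and their Redheffer coefficients $\tilde\Phi$ can be taken close to
$\Phi$. Hence the numbers
\begin{equation*}
\nu_j=\frac{\tilde w_j/\theta-\tilde\Phi_{2,2}(\tilde\la_j)}
{\tilde\Phi_{2,1}(\tilde\la_j)\tilde\Phi_{1,2}(\tilde\la_j)}\qquad(j\geq5)
\end{equation*}
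are small. So there are infinitely many polynomials $H$ with $\|H\|_\infty<\frac12$ and
$H(\tilde\la_j)=\nu_j$ for $j\geq5$. By (\ref{linear}) they give infinitely many solutions for
$(\tilde\la,\tilde w/\theta)$. In particular $1=\|\tilde w\|_{\tilde\la}\leq\theta$. Thus $\theta=1$
and $(\tilde\la,\tilde w)\in\cM_N$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{mainth1}]
For $N\geq4$ apply Theorem \ref{mainth2} and Lemma \ref{lem:add}. For $N\leq3$, Proposition
\ref{pr:three} below shows that the nodes of every data set in $\cM_N$ lie in a fixed closed nowhere
dense subset of $\La_N$.
\end{proof}

\section{Few nodes, and other forms of genericity}\label{sec:special}

\noindent{\bf At most three nodes.}
We start with a lemma that holds for every $N$. Its hypothesis is satisfied on an open set of nodes,
for instance when the first coordinates are distinct and the second ones are small.

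\begin{lemma}\label{lem:graph}
Suppose that $h(\la_{j,1})=\la_{j,2}$ for all $j$, where $h$ is analytic on $\BD$ and
$\|h\|_\infty<1$. Then every extremal data set with these nodes has exactly one solution.
\end{lemma}

\begin{proof}[\bf Proof]
Restriction to the graph of $h$ shows that the one variable problem $\la_{j,1}\mapsto w_j$ has the same
norm as $(\la,w)$. So it is extremal and has a unique solution $b$. Let $f$ be a solution on the bidisk.
For all small $\epsilon\in\BC$ the function $f\big(t,h(t)+\epsilon\prod_j(t-\la_{j,1})\big)$ solves the
one variable problem, and so equals $b(t)$. Hence $f(z)=b(z_1)$ on an open set, and thus everywhere.
\end{proof}

Let $Q=[(1-\la_{i,2}\bar\la_{j,2})/(1-\la_{i,1}\bar\la_{j,1})]$, and let $Q'$ be the same matrix with
the two variables interchanged. Say that the nodes are in {\em general position} if no coordinate is
zero and no principal minor of $Q$ or $Q'$ is zero. Each minor is a real analytic function of the nodes
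that is not identically zero; for $Q$, take all second coordinates equal to zero. So general position
fails only on a closed nowhere dense null set.

\begin{proposition}\label{pr:three}
If $N\leq3$ and the nodes are in general position, then every extremal data set has exactly one
solution.
\end{proposition}

\begin{proof}[\bf Proof]
After discarding nodes we may assume that the data set is minimal. If $N=1$, the maximum principle
applies. So let $N\geq2$; then $|w_j|<1$ for all $j$. Let $K$ be active. It is invertible by Lemma
\ref{lem:active}, and $A_k\neq0$ because $T_k^m\to0$.

Suppose $A_1=aa^*$ has rank one. Then no $a_j$ is zero, and the entries of $A_2$ are
$a_i\bar a_j\ov{Q_{i,j}}$. Hence $Q\geq0$, and so $Q$ is positive definite. By Pick's theorem, Lemma
\ref{lem:graph} applies. The case $\rank A_2=1$ is symmetric.

In the remaining case every Agler pair has $\rank\Ga_k\leq N-2$. Since $|w_j|<1$, the pair is not zero.
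Thus $N=3$ and $\Ga_k=g_kg_k^*$. We claim that $\sG=\{0\}$ for every Agler pair. Given this, every
solution is inner, by Theorem \ref{th:Redheffer} and Proposition \ref{pr:dichotomy}. The average of two
different inner functions is not inner, so the solution is unique.

Assume that $\sG\neq\{0\}$, so that $\dim\sF\leq\dim\sX\leq2$. The range $\sR$ of the matrix
$\one\one^*+\sum T_k\Ga_kT_k^*=ww^*+\sum\Ga_k$ has the same dimension as $\sF$, and it contains $\one$,
$g_k$ and $T_kg_k$. If $g_k\neq0$, then $g_k$ and $T_kg_k$ are independent, because they have the same
$K$-norm and the eigenvalues of $T_k$ lie in $\BD$. It follows that $\dim\sR=\dim\sX=2$, and that
$\{g_k,T_kg_k\}$ is a basis of $\sR$ for both $k$. Write
\begin{equation*}
g_2=(\alpha+\beta T_1)g_1\ands T_2g_2=(\gamma+\delta T_1)g_1,\qquad\alpha\delta\neq\beta\gamma.
\end{equation*}
No entry of $g_1$ is zero, since $\one\in\sR$. So the M\"obius map
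$\varphi(t)=(\gamma+\delta t)/(\alpha+\beta t)$ takes $\la_{j,1}$ to $\la_{j,2}$ for all $j$.

Define $\kappa_j$ by $\inn{h}{g_1}_K=\sum\kappa_jh_j$. By (\ref{isometric}),
$\inn{h}{T_1g_1}_K=\sum\kappa_jh_j/\la_{j,1}$. As $g_1$ and $T_1g_1$ are independent, at least two of
the $\kappa_j$ are non-zero. For these $j$, the identity $\inn{T_2h}{T_2g_2}_K=\inn{h}{g_2}_K$ gives
$\varphi(1/\bar\la_{j,1})=1/\bar\la_{j,2}$. The quantity $(1-|s|^2)(1-|t|^2)/|1-s\bar t|^2$ is a cross
ratio of $s$, $t$, $1/\bar s$ and $1/\bar t$, and $\varphi$ preserves cross ratios. Hence a principal
$2\times2$ minor of $Q$ vanishes, contrary to our hypothesis.
\end{proof}

\noindent{\bf Fixed nodes.}
One could hope that uniqueness is generic in $w$ at least for typical nodes. For large $N$ the opposite
is true.

\begin{corollary}\label{cor:random}
There is a constant $q<1$ with the following property. Choose $N\geq4$ nodes independently and
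uniformly in $\BD^2$. Then, with probability at least $1-q^{\lfloor N/4\rfloor}$, the unit sphere of
$\|\cdot\|_\la$ contains a non-empty relatively open set of vectors $w$ with $(\la,w)\in\cM_N$.
\end{corollary}

\begin{proof}[\bf Proof]
The projection $O$ of $\Om_4$ to $\La_4$ is open and non-empty. Let $1-q$ be its probability. The
projection to $\La_N$ of the interior of $\cM_N$ is open and invariant under permutations of the nodes.
The zero set of $\Phi_{1,2}\Phi_{2,1}$ is a null set. So by Lemma \ref{lem:add} and Fubini's theorem,
this projection contains almost every $\la$ whose first four nodes lie in $O$. Now split the nodes into
$\lfloor N/4\rfloor$ disjoint groups of four.
\end{proof}

\noindent{\bf Linear extremal problems.}
Instead of generic values one can prescribe a generic linear functional and ask for the functions that
maximize it.

\begin{corollary}\label{cor:dual}
Let $N\geq4$ be even. For all $(\la,c)$ in a non-empty open subset of $\La_N\times\BC^N$, the maximum
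of $\mathrm{Re}\sum c_jf(\la_j)$ over $f\in\eS$ is attained by infinitely many functions.
\end{corollary}

\begin{proof}[\bf Proof]
Let $(\la^0,w^0)$ be the data set of Example \ref{ex:main}, and put $c_j^0=1/w_j^0$. By (\ref{mean}),
for $(\la^0,c^0)$ the maximum is $N$ and every maximizer equals $f_0$ on $\De$. Now let $(\la,c)$ tend
to $(\la^0,c^0)$, let $f$ be a maximizer, and put $w_j=f(\la_j)$. A normal family argument shows that
$w\to w^0$. The data set $(\la,w)$ is extremal, for otherwise the positive maximum could be increased
by scaling. So eventually $(\la,w)\in\Om_N$, and all its solutions are maximizers.
\end{proof}

\noindent{\bf More variables.}
Finally, the result passes to every polydisk.

\begin{corollary}\label{cor:polydisk}
Let $m\geq2$ and $N\geq4$. Among the extremal $N$ point data sets for the bounded analytic functions on
$\BD^m$, those with more than one solution contain a non-empty open set.
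\end{corollary}

\begin{proof}[\bf Proof]
Consider nodes $(\la_j,\nu_j)\in\BD^2\times\BD^{m-2}$, with $\la$ near a fixed point of $\La_N$ and
with all $\nu_j$ small. There is an analytic map $h:\BD^2\to\BD^{m-2}$ with $h(\la_j)=\nu_j$.
Restriction to the graph of $h$ shows that the interpolation norm on $\BD^m$ equals $\|w\|_\la$. Every
solution on $\BD^2$ is also a solution on $\BD^m$. Now apply Theorem \ref{mainth1}.
\end{proof}

\end{document}
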